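\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{propo}[Theorem]{Proposition}
\newtheorem{coro}[Theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\qed}{\hfill$\square$\medskip}

\title{A sharp Gibbs--non-Gibbs transition\\ for planar rotors under interacting dynamics\\ of arbitrary temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the nearest-neighbour planar rotor model on $\Z^d$, $d\ge2$, prepared in a Gibbs measure at inverse temperature $\beta$ and evolved by the Langevin dynamics for inverse temperature $\beta'$. We prove that, whatever the two temperatures, the evolved measure is Gibbsian before the time
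$t_c=(8d\beta')^{-1}\log(1+\beta'/|\beta-\beta'|)$.
If the system is heated, $\beta'\le(1-\e)\beta$, from a translation-invariant state with $\beta$ large, we prove that it is non-Gibbsian at all times between $(1+\e)t_c$ and $t_c/\e$. The dynamics may be of infinite, high or arbitrarily low temperature. We use neither reflection positivity nor an expansion in the dynamical interaction.
\end{abstract}

\section{Introduction}

A spin system whose temperature is suddenly changed need not have a Hamiltonian, and hence an effective temperature, while it relaxes. Van Enter, Fern\'andez, den Hollander and Redig \cite{EFHR02} discovered this for the low-temperature Ising model under a Glauber dynamics of high or infinite temperature. The evolved measure is Gibbsian at first. Later the history of the system, conditioned on a suitable present configuration, has a phase transition, and the Gibbs property is lost. Conservation for short times holds for much more general dynamics \cite{LR02}.

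For continuous spins, Dereudre and Roelly \cite{DR05} proved conservation for short times or weak interactions, and K\"ulske and Redig \cite{KR06} proved loss for unbounded spins under independent diffusions. Van Enter and Ruszel \cite{ER09} treated planar rotors; see also \cite{KO08,ER08}. They showed that the two-dimensional rotor model, despite the absence of spontaneous magnetization, loses the Gibbs property under independent Brownian motions. Their proof uses reflection positivity, and interacting dynamics is outside its scope. They left the extension open, even for high-temperature dynamics, and the problem is restated in the review \cite{EKOR10}.

\medskip

Two further questions go back to the beginning of the subject. What happens when the dynamics itself is at low temperature, so that no space-time cluster expansion is available? And at what time is the Gibbs property lost? For the Curie--Weiss model, K\"ulske and Le Ny \cite{KL07} found the transition times under independent spin flips. Ermolaev and K\"ulske \cite{EK10} did so for every dynamical temperature, and posed the lattice case as a challenge. In these models, and in Kac limits \cite{FHM14}, the transition is a bifurcation of optimal histories, as envisaged in \cite{EFHR10}. Recent results on trees \cite{BKS26} concern independent spin flips.

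\medskip

In this paper we answer these questions for the heating of planar rotors on $\Z^d$. Let $\beta$ be the initial and $\beta'$ the dynamical inverse temperature, and put
\begin{equation}\label{tc}
t_c=t_c(\beta,\beta')=\frac1{8d\beta'}\log\Bigl(1+\frac{\beta'}{|\beta-\beta'|}\Bigr),
\end{equation}
with $t_c=1/(8d\beta)$ if $\beta'=0$ and $t_c=\infty$ if $\beta=\beta'$. In the third section we prove that the evolved measure is Gibbsian for $t<t_c$, with no condition on $\beta$ or $\beta'$. In the fourth section we prove that this time is sharp for heating from low temperatures: if $\beta'\le(1-\e)\beta$ and $\beta$ is large, the evolved measure is non-Gibbsian for $(1+\e)t_c\le t\le t_c/\e$. This includes every fixed dynamical temperature, which settles the question of \cite{ER09,EKOR10}. It also includes dynamics at, say, twice the initial temperature, which is deep in the low-temperature phase. The relaxation time of a single spin is then of order $1/\beta'$, so the interval covers as many relaxation times as one likes. We know of no earlier proof of loss of Gibbsianness for interacting diffusions on a lattice.

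The first result comes from a maximum principle for the Hessian of the evolved Hamiltonian, with a barrier that depends on its gradient. The method of proof is Hamilton's \cite{Ham82}. Hamilton--Jacobi equations were used for mean-field Gibbs--non-Gibbs transitions in \cite{KRZ21}, and Hessian bounds along such flows are central in \cite{BBD24}. For the second result we condition on the chessboard configuration, as in \cite{EFHR02,ER09}. We solve the variational problem for the histories exactly, on the whole lattice, by writing the action as a sum of squares. A Peierls argument on path space then gives a hidden phase transition, and a variant of Griffiths' argument \cite{Gri66} turns it into a discontinuity of the conditional probabilities.

\section{General framework}

Let $\T=\R/2\pi\Z$, $\Omega=\T^{\Z^d}$ with $d\ge2$, and $\Lambda_n=[-n,n]^d\cap\Z^d$. Distances on $\Z^d$ are graph distances. A \textbf{bond} is a pair of nearest neighbours $i\sim j$, and $\partial\Lambda$ is the set of bonds leaving $\Lambda$. The \textbf{star} $S_i$ consists of $i$ and its neighbours. The formal Hamiltonian is
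\[
H(x)=-\sum_{\text{bonds }\{i,j\}}\cos(x_i-x_j).
\]
Let $\beta,\beta'\ge0$, let $\nu$ be a Gibbs measure for $\beta H$, and let $X$ solve
\begin{equation}\label{sde}
dX_i(t)=-\beta'\,\partial_iH(X(t))\,dt+\sqrt2\,dB_i(t),\qquad X(0)\sim\nu,
\end{equation}
with independent standard Brownian motions $B_i$. The Gibbs measures for $\beta'H$ are reversible for \eqref{sde}. We write $\nu^t$ for the law of $X(t)$.

A measure is \textbf{Gibbs} if it satisfies the DLR equations for an absolutely summable interaction. It is \textbf{quasilocal at the origin} if the conditional law of $x_0$ given the other spins has a version whose oscillation, over pairs of configurations that agree on $\Lambda_n$, tends to $0$ as $n\to\infty$. Here laws are compared in the bounded-Lipschitz distance. Gibbs measures are quasilocal, and so is every measure that admits a weakly continuous version. Conversely, by Kozlov's theorem \cite{Koz74,EFS93}, a measure whose finite-volume conditional distributions have continuous, strictly positive densities is Gibbs.

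\medskip

As in \cite{Deu87,CRZ96}, we regard the law $Q$ of the process as a Gibbs measure on path space. Fix $t>0$ and read the paths backwards, $\omega_i(r)=X_i(t-r)$ for $0\le r\le t$. Their formal Hamiltonian is
\begin{equation}\label{pathH}
\HH(\omega)=\frac{\beta'}2H(\omega(0))+\Bigl(\beta-\frac{\beta'}2\Bigr)H(\omega(t))
+\int_0^t\Bigl[\frac{\beta'^2}4|\nabla H|^2+\beta'H\Bigr](\omega(r))\,dr .
\end{equation}
Sharing each bond term of $H$ equally between its endpoints, we write $\HH=\sum_i\Phi_i$. The functional $\Phi_i$ depends on the paths in $S_i$. It is bounded and has bounded derivatives with respect to the supremum norm $\|\cdot\|$.

For $\Lambda$ finite, $y\in\T^\Lambda$ and paths $\xi$ outside $\Lambda$, let
\[
Z_\Lambda(y|\xi)=\mathbb E\exp\Bigl(-\sum_{i:\,S_i\cap\Lambda\ne\emptyset}\Phi_i(\omega)\Bigr),
\]
where $\omega=\xi$ outside $\Lambda$, and the $\omega_i$, $i\in\Lambda$, are independent Brownian motions of variance $2r$ started at $y_i$. Let $P_\Lambda(\cdot|y,\xi)$ be the corresponding probability measure on histories. We denote by $\partial_i\HH$ the derivative of $\HH$ under a rotation of the whole path $\omega_i$. Finally, $X^N$ is the solution of \eqref{sde} in $\Lambda_N$ when the spins outside $\Lambda_N$ are frozen at their initial values.

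\begin{Lemma}\label{marg}
The marginal of $\nu^t$ on a finite set $\Lambda$ has the smooth positive density
\begin{equation}\label{q}
q_\Lambda(y)=\int\frac{Z_\Lambda(y|\xi)}{\int Z_\Lambda(y'|\xi)\,dy'}\,Q(d\xi).
\end{equation}
The corresponding densities $q^N_\Lambda$ of $X^N(t)$ converge to $q_\Lambda$ pointwise, together with their first derivatives. There is $C=C(d,\beta,\beta',t)$ such that $|\partial_i\log q_\Lambda|\le C$, $|\partial_i^2\log q_\Lambda|\le C$ and, for all $y,y',\xi$,
\begin{equation}\label{bdry}
\Bigl|\log\frac{q_\Lambda(y)}{q_\Lambda(y')}-\log\frac{Z_\Lambda(y|\xi)}{Z_\Lambda(y'|\xi)}\Bigr|\le C|\partial\Lambda| .
\end{equation}
\end{Lemma}

\pf Condition on the frozen spins. By Girsanov's theorem and It\^o's formula, the law of $X^N$ has, relative to independent Brownian motions with uniform starting points, a density proportional to
\[
\exp\Bigl(-\beta H(X(0))-\frac{\beta'}2\bigl[H(X(t))-H(X(0))\bigr]
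-\int_0^t\sum_{i\in\Lambda_N}\Bigl[\frac{\beta'^2}4(\partial_iH)^2-\frac{\beta'}2\partial_i^2H\Bigr]dr\Bigr).
\]
The reference process is reversible and $\sum_i\partial_i^2H=-2H$. So the exponent agrees with $-\HH$ away from the boundary of $\Lambda_N$. Conditioning on the paths outside $\Lambda$ gives \eqref{q} for $X^N$ when $N$ is large.

The drift is local and Lipschitz, so $X_i^N\to X_i$ uniformly on $[0,t]$ for each $i$. The integrand in \eqref{q} and its $y$-derivatives are bounded continuous functions of finitely many paths, and we can pass to the limit. Next, $\partial_i\log q_\Lambda$ is an expectation of $-\partial_i\HH$, and $\partial_i^2\log q_\Lambda$ is the variance of $\partial_i\HH$ minus the expectation of $\partial_i^2\HH$. Both are bounded. Finally, at most $2|\partial\Lambda|$ of the terms $\Phi_i$ in $Z_\Lambda$ depend on $\xi$, which gives \eqref{bdry}.\qed

We will detect Gibbsianness by means of
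\[
\osc_n=\sup\bigl\{|\partial_0\log q_\Lambda(y)-\partial_0\log q_{\Lambda'}(y')|:\ \Lambda,\Lambda'\supset\Lambda_n,\ y=y'\text{ on }\Lambda_n\bigr\}.
\]

\begin{propo}\label{crit}
If $\nu^t$ is quasilocal at the origin, then $\osc_n\to0$. If $\osc_n\to0$, and the same holds with any other site in place of the origin, then $\nu^t$ is Gibbs.
\end{propo}

\pf Let $q_\Lambda(\cdot|y)$ be the conditional density of the spin at $0$ given the spins in $\Lambda\setminus\{0\}$. By Lemma \ref{marg}, these densities lie in a fixed compact subset of $C^1(\T)$ consisting of positive functions. On this set the weak topology and the $C^1$ topology coincide.

Suppose that $\nu^t$ is quasilocal. For almost every $y$, the law $q_\Lambda(\cdot|y)$ is an average of the quasilocal version over the spins outside $\Lambda$. Hence the weak distance between $q_\Lambda(\cdot|y)$ and $q_{\Lambda'}(\cdot|y')$ is uniformly small when $y=y'$ on $\Lambda_n$ and $n$ is large. This holds almost everywhere, and so everywhere by continuity. The $C^1$ distance is then small as well, and $\osc_n\to0$.

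Under the second hypothesis, each $\partial_i\log q_\Lambda$ converges uniformly as $\Lambda\uparrow\Z^d$. So the conditional density on a finite set $A$, given the spins in $\Lambda\setminus A$, converges uniformly to a continuous positive function. By martingale convergence the limit is a conditional density of $\nu^t$, and Kozlov's theorem applies.\qed

\section{Conservation of Gibbsianness}

\begin{Theorem}\label{thmG}
Let $\beta,\beta'\ge0$ and let $\nu$ be any Gibbs measure for $\beta H$. Then $\nu^t$ is a Gibbs measure for all $t<t_c(\beta,\beta')$.
\end{Theorem}

\pf We regard the logarithm of the finite-volume density as a function of independent bond variables. We first bound its Hessian in operator norm, uniformly in the volume, up to the time $t_c$. We then deduce that the Hessian decays in space, and apply Proposition \ref{crit}.

Fix $t<t_c$ and $N$, and put $\kappa=\beta-\beta'$. Let $\mathcal B$ be the set of bonds meeting $\Lambda_N$, each with an orientation. For spins $y$ in $\Lambda_N$ and frozen spins $\zeta$ outside, let $u(y,\zeta)\in\T^{\mathcal B}$ be the vector of differences along these bonds. Let $D:\R^{\Lambda_N}\to\R^{\mathcal B}$ be the incidence matrix and $L=DD^{T}$. Then $L$ is positive semidefinite and
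\begin{equation}\label{L}
\sum_{b'}|L_{bb'}|\le4d,\qquad \|L\|\le4d .
\end{equation}
The bond variables of $X^N$ solve $dU=-\beta'L\sin U\,dr+\sqrt2\,D\,dB$. This equation makes sense for every starting point $u\in\T^{\mathcal B}$. Define the smooth function
\[
v(r,u)=-\log\mathbb E_u\exp\Bigl(\kappa\sum_b\cos U_b(r)\Bigr).
\]
By reversibility, the density of $X^N(t)$ given $\zeta$ is proportional to
\begin{equation}\label{dens}
\exp\Bigl(\beta'\sum_b\cos u_b-v(t,u)\Bigr),\qquad u=u(y,\zeta).
\end{equation}

Put $J=\nabla v$, $K=\nabla^2v$ and $\mathsf C=\diag(\cos u_b)$. The backward equation reads
\[
\partial_rv=\sum_{b,b'}L_{bb'}\partial_b\partial_{b'}v-\langle J,LJ\rangle-\beta'\langle\sin u,LJ\rangle .
\]
Let $\cA=\sum_{b,b'}L_{bb'}\partial_b\partial_{b'}-\langle2LJ+\beta'L\sin u,\nabla\rangle$. Differentiating once and twice gives
\begin{align}
(\partial_r-\cA)J_b&=-\beta'\cos u_b\,(LJ)_b,\label{eqJ}\\
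(\partial_r-\cA)K&=-2KLK-\beta'(\mathsf CLK+KL\mathsf C)+\beta'\diag\bigl(\sin u_b\,(LJ)_b\bigr).\label{eqK}
\end{align}
At $r=0$ we have $J_b=\kappa\sin u_b$ and $K=\kappa\mathsf C$. The operator $\cA$ is degenerate elliptic on a compact torus, so it obeys the weak maximum principle. In particular, \eqref{L} and \eqref{eqJ} give $|J_b|\le|\kappa|e^{4d\beta'r}$.

The solution of $A'=8dA(A+\beta')$, $A(0)=|\kappa|$, exists exactly up to the time $t_c$. Hence for small $\gamma>0$ the solution of
\begin{equation}\label{ric}
A'=8dA(A+\beta')+\gamma,\qquad A(0)=|\kappa|+\gamma,
\end{equation}
is finite on $[0,t]$. It satisfies $A(r)>|\kappa|e^{4d\beta'r}\ge|J_b|$. Therefore $p_b=\sqrt{A^2-J_b^2}$ is smooth and positive.

\begin{Lemma}\label{barrier}
On $[0,t]\times\T^{\mathcal B}$ we have $-\diag(p_b)<K<\diag(p_b)$. In particular $\|K\|\le A(t)$.
\end{Lemma}

\pf The inequalities hold at $r=0$, where $K$ is diagonal and $|K_{bb}|=\sqrt{\kappa^2-J_b^2}$. Suppose that one of the matrices $B=\diag(p_b)\pm K$ becomes singular for the first time at some point $(r,u)$, with null vector $w\neq0$. Keeping $w$ fixed, we have at that point
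\begin{equation}\label{touch}
(\partial_r-\cA)\langle w,Bw\rangle\le0 .
\end{equation}
Since $p_b$ is a concave function of $J_b$, equation \eqref{eqJ} gives
\[
(\partial_r-\cA)p_b\ge\frac{AA'+\beta'J_b\cos u_b\,(LJ)_b}{p_b}.
\]
Write $J_b=A\sin\alpha_b$ and $p_b=A\cos\alpha_b$, and let $pw$ be the vector with entries $p_bw_b$. Then $\pm Kw=-pw$, and $J_b\cos u_b\pm p_b\sin u_b=A\sin(\alpha_b\pm u_b)$. By \eqref{eqK}, the left side of \eqref{touch} is at least
\begin{equation}\label{lower}
\sum_b\frac{Aw_b^2}{p_b}\Bigl[A'+\beta'\sin(\alpha_b\pm u_b)(LJ)_b\Bigr]
-2\langle pw,Lpw\rangle+2\beta'\langle\mathsf Cw,Lpw\rangle .
\end{equation}
By \eqref{L} and $p_b\le A$,
\[
2\langle pw,Lpw\rangle\le8dA^3\sum_b\frac{w_b^2}{p_b}.
\]
From $2|w_bw_{b'}\cos u_b|\le w_b^2\cos^2u_b+w_{b'}^2$ we get
\[
2|\langle\mathsf Cw,Lpw\rangle|\le\sum_bw_b^2\Bigl[4dp_b+\cos^2u_b\sum_{b'}|L_{bb'}|p_{b'}\Bigr].
\]
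Hence \eqref{lower} is at least $\sum_b(Aw_b^2/p_b)[A'-8dA^2-\beta'AY_b]$, where
\[
Y_b=4d\cos^2\alpha_b+\sum_{b'}|L_{bb'}|\Bigl(\cos^2u_b\cos\alpha_b\cos\alpha_{b'}+|\sin(\alpha_b\pm u_b)\sin\alpha_{b'}|\Bigr).
\]
By the Cauchy--Schwarz inequality in $\R^2$, the square of the last bracket is at most
\begin{align*}
&\cos^4u_b\cos^2\alpha_b+\sin^2(\alpha_b\pm u_b)\\
&\qquad=1+\cos^2u_b\sin^2\alpha_b-(\sin u_b\cos u_b\cos\alpha_b\mp\sin\alpha_b)^2\ \le\ 1+\sin^2\alpha_b .
\end{align*}
So the bracket itself is at most $1+\sin^2\alpha_b$, and $Y_b\le8d$. By \eqref{ric}, the expression \eqref{lower} is strictly positive. This contradicts \eqref{touch}.\qed

\begin{Lemma}\label{decay}
Let $\ell(b)$ be the distance of the bond $b$ from the origin. There is $C$, independent of $N$, such that for all $n\geq1$, all $u$ and all bonds $b_0\ni0$,
\[
\sum_{b:\,\ell(b)\ge n}|K_{bb_0}(t,u)|\le Cn^{-d/2}.
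\]
\end{Lemma}

\pf For a matrix $M$, let $M^{(k)}$ have the entries $(\ell(b)-\ell(b'))^kM_{bb'}$. This is the $k$-fold commutator with $\diag(\ell)$. It obeys the Leibniz rule and vanishes on diagonal matrices for $k\ge1$. Since $L_{bb'}\ne0$ implies $|\ell(b)-\ell(b')|\le1$, we have $\|L^{(k)}\|\le4d$.

Let $m_k(r)=\sup_u\|K^{(k)}(r,u)\|$. Then $m_0\le A(t)$, and $m_k(0)=0$ for $k\ge1$. Take the $k$-fold commutator of \eqref{eqK} and apply the maximum principle to $\langle w,K^{(k)}w'\rangle$ for unit vectors $w,w'$. If $m_0,\dots,m_{k-1}$ are bounded on $[0,t]$, this gives $m_k(r)\le C\int_0^r(1+m_k)$. By Gronwall's lemma and induction, each $m_k$ is bounded independently of $N$. In particular $\sum_b\ell(b)^{2d}K_{bb_0}^2\le m_d(t)^2\le C$. The Cauchy--Schwarz inequality concludes.\qed

The logarithmic derivative of \eqref{dens} with respect to $y_0$ is
\[
-\sum_{b\ni0}D_{b0}\bigl(\beta'\sin u_b+J_b(t,u)\bigr).
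\]
Changing $\zeta$ and the spins outside $\Lambda_n$ affects only the $u_b$ with $\ell(b)\ge n$, and each of them by at most $\pi$ on the circle. By Lemma \ref{decay}, the logarithmic derivative changes by at most $Cn^{-d/2}$. For $\Lambda_n\subset\Lambda\subset\Lambda_N$, the function $\partial_0\log q_\Lambda^N(y)$ is an average of this derivative over $\zeta$ and the spins in $\Lambda_N\setminus\Lambda$. Letting $N\to\infty$, we obtain $\osc_n\le Cn^{-d/2}$. The same argument applies at every site, and Proposition \ref{crit} proves the theorem.\qed

\section{Loss of the Gibbs property}

\begin{Theorem}\label{thmN}
Let $d\ge2$ and $0<\e<1/2$. There is $\beta_0=\beta_0(d,\e)$ with the following property. Suppose that
\[
\beta\ge\beta_0,\qquad0\le\beta'\le(1-\e)\beta,\qquad(1+\e)\,t_c\le t\le t_c/\e,
\]
and that $\nu$ is a translation-invariant Gibbs measure for $\beta H$. Then $\nu^t$ is not quasilocal at the origin. In particular it is not a Gibbs measure, and no version of its conditional probabilities is continuous.
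\end{Theorem}

Together with Theorem \ref{thmG} this identifies the transition time.

\begin{coro}
For translation-invariant $\nu$, let $t_*$ be the infimum of the times at which $\nu^t$ is not Gibbs. For every $\e>0$, as $\beta\to\infty$,
\[
t_*=\frac{1+o(1)}{8d\beta'}\,\log\frac{\beta}{\beta-\beta'}
\]
uniformly in $0\le\beta'\le(1-\e)\beta$. For fixed $\beta'$, we have $8d\beta\,t_*\to1$.
\end{coro}

The proof of Theorem \ref{thmN} occupies the rest of this section. We show that the chessboard configuration has exactly two optimal histories, that both survive thermal fluctuations, and that this keeps $\osc_n$ away from $0$.

Let $s_c(\rho)=(8d\rho)^{-1}\log\frac1{1-\rho}$ and $s_c(0)=1/(8d)$, so that $\beta t_c=s_c(\beta'/\beta)$. By compactness it suffices to prove the conclusion eventually along any sequence of parameters with
\begin{equation}\label{limit}
\beta\to\infty,\qquad\beta'/\beta\to\rho\in[0,1),\qquad\beta t\to s\in(s_c(\rho),\infty).
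\end{equation}
We fix $\rho$ and $s$ and put $\lambda=s/t$. Then $\beta/\lambda\to1$.

Let $\sigma_i=(-1)^{i_1+\dots+i_d}$. The chessboard configuration is $y_i^*=0$ if $\sigma_i=1$, and $y^*_i=\pi$ otherwise. We describe histories by real functions $\psi_i$, through
\[
\omega_i(r/\lambda)=y_i^*+\sigma_i\psi_i(r),\qquad0\le r\le s .
\]
The reference measure of $\psi_i$ is the law $W$ of Brownian motion with variance $2r/\lambda$, on the space $\mathcal W$ of continuous functions that vanish at $0$. By Schilder's theorem \cite{DZ98}, it satisfies a large deviation principle with speed $\lambda$ and good rate function $I(g)=\frac14\int_0^s\dot g^2\,dr$.

For a bond $b=\{i,j\}$ we now write $u_b=\psi_i+\psi_j$, so that $\cos(\omega_i-\omega_j)=-\cos u_b$. Put
\[
h_i=\frac12\sum_{b\ni i}\cos u_b,\qquad G_i=\sum_{b\ni i}\sin u_b .
\]
By \eqref{pathH}, $\Phi_i=\lambda\widetilde V_i$ with
\[
\widetilde V_i=\frac{\beta'}{2\lambda}h_i(0)+\frac{\beta-\beta'/2}\lambda h_i(s)+\int_0^s\Bigl[\frac{\beta'^2}{4\lambda^2}G_i^2+\frac{\beta'}{\lambda^2}h_i\Bigr]dr .
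\]
Along \eqref{limit}, $\widetilde V_i$ converges uniformly, together with its first derivative, to
\[
V_i=\frac\rho2h_i(0)+\Bigl(1-\frac\rho2\Bigr)h_i(s)+\frac{\rho^2}4\int_0^sG_i^2\,dr .
\]
Both $\widetilde V_i$ and $V_i$ are even under $\psi\to-\psi$. Unless stated otherwise, constants $c,C>0$ depend only on $d$, $\rho$ and $s$.

\subsection{The two optimal histories}

For $0<\alpha<\pi$ put $a=8d\sqrt{1-\rho}\,\sin\alpha$, and let $\varphi$ solve
\begin{equation}\label{ode}
\dot\varphi=\sqrt{a^2+16d^2\rho^2\sin^2\varphi},\qquad\varphi(0)=0 .
\end{equation}
It reaches the value $\alpha$ at time
\[
\frac1{4d}\int_0^\alpha\frac{dz}{\sqrt{4(1-\rho)\sin^2\alpha+\rho^2\sin^2z}} .
\]
As $\alpha\downarrow0$, this tends to $\frac1{4d}\int_0^1(4(1-\rho)+\rho^2z^2)^{-1/2}dz=s_c(\rho)$. As $\alpha\uparrow\pi$, it tends to infinity. Since $s>s_c(\rho)$, we can fix $\alpha$ such that $\varphi(s)=\alpha$. Then
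\begin{equation}\label{EL}
\ddot\varphi=16d^2\rho^2\sin\varphi\cos\varphi,\qquad\dot\varphi(0)=a>0,\qquad\dot\varphi(s)=8d\Bigl(1-\frac\rho2\Bigr)\sin\alpha .
\end{equation}
Let $f=\varphi/2$. We also write $f$ for the configuration with $\psi_i=f$ at all sites. On $(0,s]$ define
\[
k=\frac{\dot\varphi}{8d\sin\varphi},\qquad m=k^2-\frac{\rho^2}4=\frac{a^2}{(8d\sin\varphi)^2}.
\]
By \eqref{ode} and \eqref{EL}, we have $\dot k=-8d\,m\cos\varphi$ and $k(s)=1-\rho/2$.

If $\psi$ equals $f$ outside a finite set, or equals $-f$ outside a finite set, its \textbf{excess action} is
\[
\cE(\psi)=\sum_i\bigl[I(\psi_i)+V_i(\psi)-I(f)-V_i(f)\bigr].
\]

\begin{Lemma}\label{squares}
If all $I(\psi_i)$ are finite, then $\cE(\psi)=\sum_ie_i(\psi)$, where
\begin{align*}
e_i=\int_0^s\Bigl[\frac14(\dot\psi_i-2kG_i)^2&+m\sum_{\{b,b'\}}(\sin u_b-\sin u_{b'})^2\\
&+2d\,m\sum_{b\ni i}(\cos u_b-\cos\varphi)^2\Bigr]dr
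\end{align*}
and $\{b,b'\}$ runs over the unordered pairs of bonds at $i$. Moreover, $e_i=0$ if and only if $\psi=f$ on $S_i$ or $\psi=-f$ on $S_i$.
\end{Lemma}

\pf We have $k\le C/r$ and $m\le C/r^2$, so all integrals below converge by Hardy's inequality. We start from
\begin{align*}
\tfrac14\dot\psi_i^2+\tfrac{\rho^2}4G_i^2&=\tfrac14(\dot\psi_i-2kG_i)^2+k\dot\psi_iG_i-mG_i^2,\\
\dot\psi_iG_i&=\frac12\sum_{b\ni i}\frac d{dr}(1-\cos u_b)+\frac12\sum_{j\sim i}(\dot\psi_i-\dot\psi_j)\sin(\psi_i+\psi_j),\\
G_i^2&=2d\sum_{b\ni i}\sin^2u_b-\sum_{\{b,b'\}}(\sin u_b-\sin u_{b'})^2 .
\end{align*}
Integrate $k\frac d{dr}(1-\cos u_b)$ by parts. The boundary term at $0$ vanishes, because $u_b(r)^2=o(r)$. The boundary terms at $s$ add up with $(1-\rho/2)h_i(s)$ to a constant. For each bond at $i$ there remains the integrand
\[
-\tfrac12\dot k\,(1-\cos u_b)-2d\,m\sin^2u_b=2d\,m\bigl[(\cos u_b-\cos\varphi)^2-(1-\cos\varphi)^2\bigr].
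\]
Thus
\[
I(\psi_i)+V_i(\psi)=\text{const}+e_i+\frac12\sum_{j\sim i}\int_0^sk\,(\dot\psi_i-\dot\psi_j)\sin(\psi_i+\psi_j)\,dr .
\]
For $\psi=\pm f$ the last two terms vanish, which identifies the constant. The last term is antisymmetric in $i$ and $j$, and cancels in the sum over $i$.

Suppose that $e_i=0$. Then $\cos u_b=\cos\varphi$ for $b\ni i$. Since $u_b$ is continuous, $u_b(0)=0$ and $0<\varphi<\pi$ on $(0,s]$, this forces $u_b=\varphi$ or $u_b=-\varphi$. The second term of $e_i$ makes the sign the same for all $b\ni i$. The first term then gives $\psi_i=\pm f$ with that sign, and the same follows for the neighbours of $i$.\qed

So $f$ and $-f$ are the ground states. We need a Peierls condition for them. Let $\tau_i\in\{\pm1\}$ be the sign of $\psi_i(s)$, with $\tau_i=1$ if $\psi_i(s)=0$. For $b=\{i,j\}$ let
\[
\delta_b=\min\Bigl\{1,\ \min_{\tau=\pm1}\max\bigl(\|\psi_i-\tau f\|,\|\psi_j-\tau f\|\bigr)\Bigr\}.
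\]

\begin{Lemma}\label{coerc}
There is $c_0>0$ such that $\cE(\psi)\ge c_0\sum_b\delta_b^2$.
\end{Lemma}

\pf The $V_j$ are bounded. So there is $M\geq I(f)$ such that replacing a path with $I(\psi_i)>M$ by $f$ lowers $\cE$ by at least $2d$. The replacement changes $\sum_b\delta_b^2$ by at most $2d$. Taking $c_0\le1$, we may assume that $I(\psi_i)\le M$ for all $i$.

Let $0<\eta_0<f(s)$, to be fixed below. Call $i$ \textbf{regular} if $\|\psi_j-\tau_if\|<\eta_0$ for all $j\in S_i$. In that case $\tau_j=\tau_i$ on $S_i$. Let $n$ be the number of irregular sites. The set $\{I\le M\}^{S_i}$ is compact for the supremum norm, and $e_i$ is lower semicontinuous on it. By Lemma \ref{squares}, $e_i$ is bounded below on the closed subset where $i$ is irregular. Hence
\begin{equation}\label{irr}
n\le C(\eta_0)\,\cE .
\end{equation}

Put $\chi_i=\psi_i-\tau_if$ and $\chi_b=\chi_i+\chi_j$. At each regular site, expand $I(\psi_i)+V_i(\psi)$ around $\tau_if$. The remainder is at least $I(\chi_i)-C\sum_{b\ni i}\mathcal N(\chi_b)$, where $\mathcal N(g)=g(s)^2+\int_0^sg^2dr$. If all sites of $S_j$ are regular, the terms linear in $\chi_j$ add up to the first variation of $\cE$ at the minimizer $\tau_jf$, which is zero. The other linear terms, and the contributions of the irregular sites, are bounded in total by $Cn$. Thus
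\[
\cE\ge\sum_{i\text{ regular}}\Bigl[I(\chi_i)-C\sum_{b\ni i}\mathcal N(\chi_b)\Bigr]-Cn ,
\]
with $C$ independent of $\eta_0$.

For each $\gamma>0$ there are $r_0>0$ and $C'$ with $\mathcal N(g)\le\gamma I(g)+C'\int_{r_0}^sg^2dr$. Indeed, $\int_0^{r_0}g^2dr\le2r_0^2I(g)$, and $g(s)^2\le\frac2l\int_{s-l}^sg^2dr+8lI(g)$ for $0<l<s$. Also $I(\chi_b)\le2I(\chi_i)+2I(\chi_j)$, and $I(\chi_j)\le4M$ at irregular sites. Fixing $\gamma$ small, we obtain
\[
\frac12\sum_{i\text{ regular}}I(\chi_i)\le\cE+Cn+C\sum_{i\text{ regular}}\ \sum_{b\ni i}\int_{r_0}^s\chi_b^2\,dr .
\]
On $[r_0,s]$, $\sin\varphi$ is bounded below. We can therefore fix $\eta_0$ so small that $|\cos u_b-\cos\varphi|\ge c|\chi_b|$ on this interval, for every bond at a regular site. As $m$ is bounded below, the last sum is at most $C\sum_ie_i=C\cE$. With \eqref{irr} we get
\[
n+\sum_{i\text{ regular}}I(\chi_i)\le C\cE .
\]
At most $2dn$ bonds have an irregular endpoint. For the others, $\delta_b^2\le4s\,(I(\chi_i)+I(\chi_j))$.\qed

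\subsection{A phase transition for the histories}

For a cube $\Lambda$, let $P_\Lambda^\pm$ be the measure $P_\Lambda(\cdot|y^*,\xi)$ whose boundary paths are $\psi=\pm f$. It has a density proportional to $\exp(-\lambda\sum_i\widetilde V_i)$ with respect to $W^{\otimes\Lambda}$, where the sum is over the stars that meet $\Lambda$. The map $\psi\to-\psi$ exchanges $P^+_\Lambda$ and $P_\Lambda^-$.

\begin{propo}\label{peierls}
Let $0<\eta<\min(1,f(s))$. Eventually along \eqref{limit}, we have $P^+_\Lambda(\|\psi_o-f\|>\eta)\le\eta$ for all cubes $\Lambda$ and all $o\in\Lambda$.
\end{propo}

We will use a Laplace bound that is uniform in the number of paths.

\begin{Lemma}\label{laplace}
For all $C_0,\gamma>0$ there is $\lambda_0$ with the following property. Let $\lambda\ge\lambda_0$, let $A$ be finite, and let $F:\mathcal W^A\to\R$ satisfy
\[
|F(\psi)-F(\psi')|\le C_0\sum_{i\in A}\min(1,\|\psi_i-\psi'_i\|).
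\]
Then
\[
\int e^{-\lambda F}dW^{\otimes A}\le\exp\Bigl(-\lambda\inf_\psi\Bigl[F(\psi)+\sum_{i\in A}I(\psi_i)\Bigr]+\lambda\gamma|A|\Bigr).
\]
\end{Lemma}

\pf Cover the compact set $\{I\le C_0\}$ by $n$ open balls of radius $\gamma'$ centred in it. Let $\mathcal C_1,\dots,\mathcal C_n$ be their closures, and let $g_l$ minimize $I$ on $\mathcal C_l$. Let $\mathcal C_0$ be the complement of the union of the open balls, and $g_0=0$. For large $\lambda$, Schilder's theorem gives $W(\mathcal C_l)\le e^{-\lambda(I(g_l)-\gamma')}$ for $l\ge1$, and $W(\mathcal C_0)\le e^{-\lambda(C_0-\gamma')}$. Replacing a path in $\mathcal C_l$ by $g_l$ changes $F$ by at most $2C_0\gamma'$ if $l\ge1$, and by at most $C_0$ if $l=0$. Sum over the $(n+1)^{|A|}$ products of these sets. Then take $\gamma'$ small and $\lambda$ large.\qed

\noindent\textbf{Proof of Proposition \ref{peierls}:} We erase a contour by reflecting the paths in its interior and replacing those near it by a ground state. The cost of this replacement must be smaller than the gain. We arrange this by choosing the place of the cut as in De Giorgi's slicing argument.

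\medskip\noindent\emph{Step 1: Contours.} Let $R$ be an integer, chosen in Step 2. Call a bond \textbf{bad} if $\delta_b>\eta$. Only bonds meeting $\Lambda$ can be bad, and every bond across which $\tau$ changes sign is bad. Link two bad bonds if their distance is at most $4R$. A \textbf{contour} $\Gamma$ is a connected component for this relation.

Around each plaquette, $\tau$ changes sign an even number of times, and all these bonds belong to the same contour. So there is a function $\theta=\theta^\Gamma:\Z^d\to\{\pm1\}$ that changes sign exactly across those bonds of $\Gamma$ where $\tau$ does. Since $d\ge2$, the complement of $\Lambda$ is connected, and we may take $\theta=1$ there. Then $\tau=\prod_\Gamma\theta^\Gamma$.

Fix a contour $\Gamma$, and let $A_l$ be the set of sites within distance $2l$ of $\Gamma$. The set $A_{2R}$ is connected and contains no bad bonds other than those of $\Gamma$. So $\theta\tau$ takes a constant value $\tau_*$ on it. If $A_{2R}\not\subset\Lambda$, then $\tau_*=1$.

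\medskip\noindent\emph{Step 2: The cut.} Let $M_l=\sum_{b\subset A_l}\delta_b^2$. For $1\le l<2R$ and $A=A_l$, define
\[
\psi^{\rm in}=\begin{cases}\psi&\text{on }A,\\ \tau_*\theta f&\text{off }A,\end{cases}
\qquad\qquad
\psi^{\rm out}=\begin{cases}\tau_*f&\text{on }A,\\ \theta\psi&\text{off }A.\end{cases}
\]
Note that $\psi^{\rm out}=f$ outside $\Lambda$. We claim that
\begin{equation}\label{cut}
\sum_i\bigl[V_i(\psi)-V_i(\psi^{\rm out})\bigr]\ge\sum_i\bigl[V_i(\psi^{\rm in})-V_i(f)\bigr]-C_1(M_{l+1}-M_{l-1}),
\end{equation}
with $C_1$ independent of $R$.

If $S_i\subset A$, the two brackets are equal, since $V_i$ is even. If $S_i\cap A=\emptyset$, then $\theta$ is constant on $S_i$ and both brackets vanish. Any other star lies in $A_{l+1}\setminus A_{l-1}$. On it $\theta$ is constant, no bond is bad, and $\psi=\tau f+\chi'+\chi''$. Here $\tau=\tau_*\theta$, while $\chi'$ is supported in $A$ and $\chi''$ outside $A$. The difference of the two brackets is then
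\[
V_i(\tau f+\chi'+\chi'')-V_i(\tau f+\chi'')-V_i(\tau f+\chi')+V_i(\tau f).
\]
The second derivative of $V_i$ is bounded, so this is at most $C\sum_{b\ni i}\delta_b^2$ in absolute value. This proves \eqref{cut}.

We have $M_0\ge\eta^2|\Gamma|$ and $M_{2R}\le C_2R^d|\Gamma|$. Choose $R$ such that
\[
\Bigl(1+\frac{c_0}{2C_1}\Bigr)^R\eta^2>C_2R^d .
\]
Then some odd $l<2R$ satisfies $C_1(M_{l+1}-M_{l-1})\le\frac{c_0}2M_{l-1}$, since otherwise $M_{2R}$ would be too large. Take the smallest such $l$, and put
\[
F=\sum_i\bigl[V_i(\psi^{\rm in})-V_i(f)\bigr]-c_0M_l .
\]
By \eqref{cut},
\begin{equation}\label{gain}
\sum_i\bigl[V_i(\psi)-V_i(\psi^{\rm out})\bigr]\ge F+\frac{c_0}2\eta^2|\Gamma| .
\end{equation}

\medskip\noindent\emph{Step 3: The probability of a contour.} Fix the data $(\Gamma,\theta,\tau_*,l)$, and let $E$ be the event that $\Gamma$ is a contour with these data. Put $n=|A\cap\Lambda|$. With the data fixed, $F$ is a function of the paths in $A\cap\Lambda$ and $\psi^{\rm out}$ is a function of the paths in $\Lambda\setminus A$. Both are defined also off $E$. The function $F$ satisfies the hypothesis of Lemma \ref{laplace}, with $C_0$ independent of the data. Lemma \ref{coerc}, applied to $\psi^{\rm in}$, gives
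\[
F+\sum_{i\in A\cap\Lambda}I(\psi_i)\ge nI(f).
\]

Let $\gamma>0$. Eventually $|\widetilde V_i-V_i|\le\gamma$. The stars disjoint from $A$ give equal values to $\widetilde V_i(\psi)$ and $\widetilde V_i(\psi^{\rm out})$, so \eqref{gain} holds for $\widetilde V$ up to an error $C\gamma|A|$. Put
\[
Y=\int e^{-\lambda\sum_i\widetilde V_i(\psi^{\rm out})}\,dW^{\otimes(\Lambda\setminus A)} .
\]
Lemma \ref{laplace} gives
\[
\int_Ee^{-\lambda\sum_i\widetilde V_i}\,dW^{\otimes\Lambda}\le Y\exp\Bigl(-\lambda\Bigl[nI(f)+\frac{c_0}2\eta^2|\Gamma|-C\gamma|A|\Bigr]\Bigr).
\]
To bound the partition function from below, restrict each path in $A\cap\Lambda$ to the ball of radius $\gamma$ around $\tau_*f$. Eventually this ball has measure at least $e^{-\lambda(I(f)+\gamma)}$. The substitution $\psi_i\to\theta_i\psi_i$ in $\Lambda\setminus A$ preserves the reference measure. Hence
\[
\int e^{-\lambda\sum_i\widetilde V_i}\,dW^{\otimes\Lambda}\ge Y\exp\bigl(-\lambda[nI(f)+C\gamma|A|]\bigr).
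\]
Now $|A|\le CR^d|\Gamma|$, and $R$ does not depend on $\gamma$. Fixing $\gamma$ small, we conclude that eventually, for all $\Lambda$ and all data,
\begin{equation}\label{contour}
P_\Lambda^+(E)\le\exp\Bigl(-\frac{c_0}4\eta^2\lambda|\Gamma|\Bigr).
\end{equation}

\medskip\noindent\emph{Step 4: Summation.} Suppose that $\|\psi_o-f\|>\eta$. Then either $o$ belongs to a bad bond, or $\tau_o=-1$. In the second case $\theta_o^\Gamma=-1$ for some contour $\Gamma$, which must contain bonds on both sides of $o$ along a coordinate line. In both cases some contour $\Gamma$ lies within distance $(4R+1)|\Gamma|$ of $o$. The number of possible data of this kind with $|\Gamma|=j$ is at most $C(R)^j$. By \eqref{contour}, their total probability tends to $0$ along \eqref{limit}, uniformly in $\Lambda$ and $o$.\qed

\subsection{The hidden transition is visible at time $t$}

\noindent\textbf{Proof of Theorem \ref{thmN}:} We show that $\log q_\Lambda$ develops a kink at $y^*$, and that a kink is incompatible with $\osc_n\to0$.

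Let $\Xi_i(\psi)$ be the derivative of $\sum_jV_j$ when a constant is added to $\psi_i$. It is bounded, Lipschitz and odd, and it depends on the paths within distance $2$ of $i$. Along \eqref{limit}, $\lambda^{-1}\sigma_i\partial_i\HH\to\Xi_i$ uniformly. By \eqref{EL},
\[
\Xi_i(f)=4d^2\rho^2\int_0^s\sin\varphi\cos\varphi\,dr-2d\Bigl(1-\frac\rho2\Bigr)\sin\alpha
=\frac{\dot\varphi(s)-a}4-\frac{\dot\varphi(s)}4=-\frac a4 .
\]
Apply Proposition \ref{peierls} with $\eta$ small. Eventually, for all cubes $\Lambda$ and all $i\in\Lambda$,
\begin{equation}\label{order}
\mp\int\sigma_i\,\partial_i\HH\,dP_\Lambda^\pm\ \ge\ \mu:=\frac{\lambda a}8>0 .
\end{equation}
From now on $\beta,\beta',t$ are fixed values for which \eqref{order} holds, and constants may depend on them.

Let $\Psi_\Lambda(z)=\log q_\Lambda(y^*+z\sigma)$. For $z>0$, the ratio $Z_\Lambda(y^*\pm z\sigma|\xi)/Z_\Lambda(y^*|\xi)$ is the expectation under $P_\Lambda(\cdot|y^*,\xi)$ of
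\[
\exp\bigl(-[\HH(\omega\pm z\sigma1_\Lambda)-\HH(\omega)]\bigr).
\]
By \eqref{bdry} we may choose $\xi$ as we like. We take the boundary paths $f$ for the upper sign and $-f$ for the lower sign. Jensen's inequality, Taylor's formula and \eqref{order} give
\begin{equation}\label{kink}
\Psi_\Lambda(z)+\Psi_\Lambda(-z)-2\Psi_\Lambda(0)\ge|\Lambda|(2\mu z-Cz^2)-C|\partial\Lambda| .
\end{equation}

On the other hand, $\Psi_\Lambda'(z)=\sum_{i\in\Lambda}\sigma_i\,\partial_i\log q_\Lambda(y^*+z\sigma)$. Fix $n$. The measure $\nu^t$ is translation invariant. So if $i+\Lambda_n\subset\Lambda$, then $\partial_i\log q_\Lambda$ is within $\osc_n$ of a translate of the smooth function $\partial_0\log q_{\Lambda_n}$. The other sites number at most $C_n|\partial\Lambda|$, and their terms are bounded by Lemma \ref{marg}. Therefore
\[
\Psi_\Lambda'(z)-\Psi'_\Lambda(-z)\le|\Lambda|(2\,\osc_n+C_nz)+C_n|\partial\Lambda| .
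\]
Integrate this from $0$ to $z$, compare with \eqref{kink}, and divide by $z|\Lambda|$. Letting first $\Lambda\uparrow\Z^d$ and then $z\downarrow0$, we find
\[
\osc_n\ge\mu\qquad\text{for every }n .
\]
By Proposition \ref{crit}, $\nu^t$ is not quasilocal at the origin.\qed

\section{Comments and possible generalizations}

The same time $t_c$ appears in both theorems for a simple reason. At the chessboard configuration all gradients vanish, and the staggered mode is an eigenvector of $\nabla^2H$ with the extreme eigenvalue $-4d$. Without the noise, the curvature of $v$ in this direction is then governed exactly by the Riccati equation \eqref{ric} with $\gamma=0$. Its blow-up is the bifurcation of the constant history into $f$ and $-f$. Lemma \ref{barrier} shows that no other configuration produces a singularity earlier. This differs from the Curie--Weiss model, where at low initial temperatures the first bad points are not the symmetric one \cite{KL07,EK10}.

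Theorem \ref{thmN} covers any bounded multiple of $t_c$, but $\beta_0$ depends on the multiple. We have not determined whether the Gibbs property returns at much later times under an interacting dynamics. In particular, we do not treat a fixed $t$ as $\beta\to\infty$, which is the regime of \cite{ER09} for $\beta'=0$. Nor is the theorem uniform as $\beta'/\beta\to1$.

Theorem \ref{thmG} applies to cooling as well. There we do not know whether the Gibbs property is ever lost. For $\rho>1$ the weight $m$ in Lemma \ref{squares} would be negative at $r=s$, and a different conditioning seems to be needed.

Finally, for spins with three or more components the chessboard configuration leaves a continuous symmetry unbroken. In $d=2$ one would have to condition on a non-collinear pattern. The Peierls argument above uses the action only through its locality, its smoothness, its symmetry and Lemma \ref{coerc}, so the main task would be to find the ground states for such a pattern.

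\begin{thebibliography}{EFHR10}

\bibitem[BBD24]{BBD24} R. Bauerschmidt, T. Bodineau, B. Dagallier,
\textit{Stochastic dynamics and the Polchinski equation: an introduction},
Probab. Surveys 21, 200--290, 2024.

\bibitem[BKS26]{BKS26} S. Bergmann, C. K\"ulske, N. Schubert,
\textit{Dynamical Gibbs-non-Gibbs transitions for finite-alphabet models on trees},
arXiv:2608.14802, 2026.

\bibitem[CRZ96]{CRZ96} P. Cattiaux, S. Roelly, H. Zessin,
\textit{Une approche Gibbsienne des diffusions Browniennes infini-dimensionnelles},
Prob. Th. Rel. Fields 104, 147--179, 1996.

\bibitem[DZ98]{DZ98} A. Dembo, O. Zeitouni,
\textit{Large Deviations Techniques and Applications},
2nd edition, Springer, 1998.

\bibitem[DR05]{DR05} D. Dereudre, S. Roelly,
\textit{Propagation of Gibbsianness for infinite-dimensional gradient Brownian diffusions},
J. Stat. Phys. 121, 511--551, 2005.

\bibitem[Deu87]{Deu87} J.D. Deuschel,
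\textit{Infinite-dimensional diffusion processes as Gibbs measures on $C[0,1]^{\Z^d}$},
Prob. Th. Rel. Fields 76, 325--340, 1987.

\bibitem[EFHR02]{EFHR02} A.C.D. van Enter, R. Fern\'andez, F. den Hollander, F. Redig,
\textit{Possible loss and recovery of Gibbsianness during the stochastic evolution of Gibbs measures},
Comm. Math. Phys. 226, 101--130, 2002.

\bibitem[EFHR10]{EFHR10} A.C.D. van Enter, R. Fern\'andez, F. den Hollander, F. Redig,
\textit{A large-deviation view on dynamical Gibbs-non-Gibbs transitions},
Moscow Math. J. 10, 687--711, 2010.

\bibitem[EFS93]{EFS93} A.C.D. van Enter, R. Fern\'andez, A.D. Sokal,
\textit{Regularity properties and pathologies of position-space renormalization-group transformations: scope and limitations of Gibbsian theory},
J. Stat. Phys. 72, 879--1167, 1993.

\bibitem[EKOR10]{EKOR10} A.C.D. van Enter, C. K\"ulske, A.A. Opoku, W.M. Ruszel,
\textit{Gibbs-non-Gibbs properties for $n$-vector lattice and mean-field models},
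Braz. J. Probab. Stat. 24, 226--255, 2010.

\bibitem[ER08]{ER08} A.C.D. van Enter, W.M. Ruszel,
\textit{Loss and recovery of Gibbsianness for XY models in external fields},
J. Math. Phys. 49, 125208, 2008.

\bibitem[ER09]{ER09} A.C.D. van Enter, W.M. Ruszel,
\textit{Gibbsianness versus non-Gibbsianness of time-evolved planar rotor models},
Stoch. Proc. Appl. 119, 1866--1888, 2009; arXiv:0711.3621.

\bibitem[EK10]{EK10} V. Ermolaev, C. K\"ulske,
\textit{Low-temperature dynamics of the Curie-Weiss model: periodic orbits, multiple histories, and loss of Gibbsianness},
J. Stat. Phys. 141, 727--756, 2010.

\bibitem[FHM14]{FHM14} R. Fern\'andez, F. den Hollander, J. Mart\'{\i}nez,
\textit{Variational description of Gibbs-non-Gibbs dynamical transitions for spin-flip systems with a Kac-type interaction},
J. Stat. Phys. 156, 203--220, 2014.

\bibitem[Gri66]{Gri66} R.B. Griffiths,
\textit{Spontaneous magnetization in idealized ferromagnets},
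Phys. Rev. 152, 240--246, 1966.

\bibitem[Ham82]{Ham82} R.S. Hamilton,
\textit{Three-manifolds with positive Ricci curvature},
J. Diff. Geom. 17, 255--306, 1982.

\bibitem[Koz74]{Koz74} O.K. Kozlov,
\textit{Gibbs description of a system of random variables},
Probl. Info. Trans. 10, 258--265, 1974.

\bibitem[KRZ21]{KRZ21} R.C. Kraaij, F. Redig, W.B. van Zuijlen,
\textit{A Hamilton-Jacobi point of view on mean-field Gibbs-non-Gibbs transitions},
Trans. Amer. Math. Soc. 374, 5287--5329, 2021.

\bibitem[KL07]{KL07} C. K\"ulske, A. Le Ny,
\textit{Spin-flip dynamics of the Curie-Weiss model: loss of Gibbsianness with possibly broken symmetry},
Comm. Math. Phys. 271, 431--454, 2007.

\bibitem[KO08]{KO08} C. K\"ulske, A.A. Opoku,
\textit{The posterior metric and the goodness of Gibbsianness for transforms of Gibbs measures},
Electron. J. Probab. 13, 1307--1344, 2008.

\bibitem[KR06]{KR06} C. K\"ulske, F. Redig,
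\textit{Loss without recovery of Gibbsianness during diffusion of continuous spins},
Prob. Th. Rel. Fields 135, 428--456, 2006.

\bibitem[LR02]{LR02} A. Le Ny, F. Redig,
\textit{Short time conservation of Gibbsianness under local stochastic evolutions},
J. Stat. Phys. 109, 1073--1090, 2002.

\end{thebibliography}
\end{document}
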